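# Current status data on a grid: the exact boundary distribution, optimal rates and a second boundary phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonparametric maximum likelihood estimator of an event time distribution at a point when $n$ subjects are inspected on a grid of spacing $\delta$. For $\delta=cn^{-\gamma}$, Tang, Banerjee and Kosorok obtained a Gaussian limit for $\gamma<1/3$, Chernoff's limit for $\gamma>1/3$, and a boundary distribution at $\gamma=1/3$. We determine the boundary distribution exactly, by an extension of Groeneboom's Airy function formula. For Lipschitz densities, we show that it approximates the law of the estimator with error $O(\max(n\delta,n^{2/3})^{-1/2})$ uniformly in the spacing, and that this order is optimal. We also expand it to all orders about Chernoff's distribution, with coefficients given by values of the Riemann zeta function. A second boundary results: on grids with $\gamma>1/3$, Chernoff's approximation has error $O(n^{-1/3})$ if and only if $\gamma\ge5/9$.

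## 1. Introduction

In the current status model, each subject is inspected once, and we learn only whether an event has already occurred. When inspection times are continuously distributed, the nonparametric maximum likelihood estimator (NPMLE) of the event time distribution $F$ converges at rate $n^{1/3}$ to Chernoff's distribution [Groeneboom and Wellner (1992)]. Groeneboom (1989) expressed this distribution through the Airy function.

Scheduled inspections produce ties, and ties change the limit. Tang, Banerjee and Kosorok (2012), hereafter TBK, considered a grid of spacing $cn^{-\gamma}$. They proved that the limit is Gaussian for $\gamma<1/3$, Chernoff for $\gamma>1/3$, and a boundary distribution depending on $c$ for $\gamma=1/3$. They also showed that the boundary family converges weakly to the other two limits, and used this to construct confidence intervals that adapt to $\gamma$. A similar distribution had appeared for grouped density data in Zhang, Kim and Woodroofe (2001).

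These results give no rates, and the boundary distribution is obtained by simulation. Ren (2026, Section 2) finds the same three regimes in additive monotone models and asks whether Groeneboom's method can determine the boundary distribution analytically. For isotonic regression without ties, Han and Kato (2022) bound the error in Chernoff's approximation by $n^{-1/3}$ times a power of $\log n$. Mallick, Sarkar and Kuchibhotla (2023) give limit theorems for triangular arrays with continuous designs.

In this paper we give an exact formula for the boundary distribution and an optimal error bound valid for every spacing. We also describe sharply both ends of the boundary family. For Lipschitz densities, the three limit laws have the following accuracy.

| Grid | Limit law | Kolmogorov distance |
|---|---|---|
| $0<\gamma<1/3$ | Gaussian | $O(n^{-(1-\gamma)/2})$ |
| $\gamma=1/3$ | boundary | $O(n^{-1/3})$ |
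| $1/3<\gamma<5/9$ | Chernoff | exactly of order $n^{-(3\gamma-1)/2}$ |
| $5/9\le\gamma\le1$ | Chernoff | $O(n^{-1/3})$ |

The boundary distribution itself has error $O(n^{-1/3})$ throughout the last three rows.

Several earlier ideas enter the proofs. The error bound uses Lindeberg's replacement method; bounds without logarithms for boundary crossing probabilities go back to Nagaev (1970). The expansion is a corrected diffusion approximation in the sense of Siegmund (1979). For constant drift, complete expansions are due to Chang and Peres (1997) and Blanchet and Glynn (2006), and we use the former as an input. To treat a parabolic drift, we adapt the uniqueness argument for Baker–Akhiezer functions [Krichever (1977)].

Section 2 formulates the problem, Section 3 states the results, and Section 4 treats adaptive inference. Section 5 concludes. Proofs are in the Appendix.

## 2. Formulation of the problem

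We observe i.i.d. pairs $(X_i,Y_i)$, $i\le n$, with $Y_i\mid X_i\sim\mathrm{Bernoulli}(F(X_i))$. The $X_i$ lie on a grid $t_j=t_0+j\delta$ in a fixed bounded interval. As in TBK,
$$p_j=P(X_i=t_j)=G(t_j)-G(t_{j-1})$$
for a fixed distribution function $G$, except that the two end points absorb the remaining mass. Fix an interior point $x_0$ and let $t_l$ be the last grid point not exceeding it. Let $\hat F$ be any nondecreasing maximizer of the likelihood. We assume the following.

**(A)** On a compact interval around $x_0$, $F$ and $G$ have positive continuous densities $f$ and $g$. Also $c_0/n\le\delta\le\delta_0$, where $c_0>0$ is arbitrary and $\delta_0$ is a sufficiently small constant depending on $F,G,x_0$.

Let $\varpi(r)$ be the sum of $r$ and the moduli of continuity of $f$ and $g$ on this interval. Put
$$s^2=\frac{F(t_l)(1-F(t_l))}{np_l},\qquad \mu=\frac{f(t_l)\delta}{s},\qquad N=\max(n\delta,n^{2/3}).$$
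Thus $\mu\asymp(n\delta^3)^{1/2}$ is the rise of $F$ over one grid step, measured in standard errors, and $N$ is the effective sample size.

For i.i.d. standard normal variables $\xi_k$, define
$$S_\mu=\sup_{i\le0}\,\inf_{j\ge0}\,\frac1{j-i+1}\sum_{k=i}^j(\xi_k+\mu k),\qquad \Psi_\mu(x)=P(S_\mu\le x).$$
This distribution is continuous and symmetric. In the notation of TBK, the boundary variable $\mathcal S_c$ has the law of $\alpha c^{-1/2}S_\mu$ with $\mu=2\beta c^{3/2}/\alpha$.

We write $\Phi$ for the standard normal distribution function and $\Lambda$ for Chernoff's, that of $\arg\min_t\{W(t)+t^2\}$ for a two-sided Brownian motion $W$. The letters $c,C$ also denote positive constants that may change from line to line.

## 3. Asymptotic results

### 3.1. An approximation for every grid

**Theorem 3.1.** *Assume (A).*

*(a) There is a constant $C$, independent of $n$ and $\delta$, such that*
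$$\sup_x\big|P(\hat F(t_l)-F(t_l)\le sx)-\Psi_\mu(x)\big|\le C\varpi(N^{-1/2}).$$
*For Lipschitz $f$ and $g$, the bound is $CN^{-1/2}$.*

*(b) If $f$ and $g$ are constant near $x_0$ and $F(t_l)=1/2$, then $P(\hat F(t_l)=1/2)\ge cN^{-1/2}$ for large $n$. In this case no continuous distribution approximates the law of $\hat F(t_l)$ to a smaller order.*

**Remark 3.2.** The spacing need not be a power of $n$. The global density bounds that TBK impose for $\gamma<1/3$ are not needed, nor is their Lipschitz condition on $g$ for $\gamma\ge1/3$.

### 3.2. The boundary distribution

Put $h=\mu^{2/3}$. Let $q$ be the density of $(S_\mu+\mu V)/\mu^{1/3}$, where $V$ is independent and uniform on $[-1/2,1/2]$. This density determines $\Psi_\mu$, since telescoping gives
$$\Psi_\mu(\mu^{1/3}t)=h\sum_{j\ge0}q\big(t-(j+\tfrac12)h\big).\tag{3.1}$$

We use the transform $\hat v(\lambda)=\int e^{\lambda t}v(t)\,dt$, inverted along vertical lines. Let
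$$A(\lambda)=\mathrm{Ai}(2^{1/3}\lambda),\qquad R(\lambda)=2^{2/3}/A(\lambda).$$
Groeneboom's formula states that $4^{1/3}$ times a Chernoff variable has density $\frac12v_0(t)v_0(-t)$, where $\hat v_0=R$.

Let $K$ be the integral operator on $[0,\infty)$ with kernel
$$K(y,w)=(2\pi h)^{-1/2}\exp\Big\{-\frac{(y-w)^2}{2h}-\frac{h(y+w)}2+\frac{h^3}{24}\Big\}.$$
Its norm is at most $e^{h^3/24}$, both on bounded functions and on $L^2$. On $L^2$ it is positive and of trace class. Let $B_\lambda$ solve the Airy equation $B''=2(y+\lambda)B$ with $B(0)=0$ and $B'(0)=1$. Set
$$\phi_\lambda(y)=-e^{-\lambda h}\int_{-\infty}^0K(y,w)B_\lambda(w)\,dw,\qquad D(\lambda)=\det(I-e^{-\lambda h}K).$$

**Theorem 3.3.** *For every $\mu>0$, we have $q(t)=h^{-1}v(t)v(-t)$, where, for $\operatorname{Re}\lambda>h^2/24$,*
$$\hat v(\lambda)=R(\lambda)\,\big[(I-e^{-\lambda h}K)^{-1}\phi_\lambda\big](0).\tag{3.2}$$
*Moreover,*
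$$\tfrac12\hat v''=\{\lambda-(\log D)''\}\hat v.\tag{3.3}$$
*On each vertical line in this half-plane, $\hat v$ is, up to a constant factor, the only solution of (3.3) that is square integrable together with its derivative.*

**Remark 3.4.** This answers Ren's question. The Neumann series in (3.2) converges geometrically. Groeneboom's function $R$ solves (3.3) with $A$ in place of $D$.

### 3.3. The two ends of the boundary family

Define a formal series $\vartheta(a,\mu)=a+\sum_{j\ge1}\mu^j\vartheta_j(a)$ by
$$\vartheta_1(a)=\frac1{\sqrt{2\pi}}\sum_{r\ge0}\frac{\zeta(1/2-r)}{r!\,(2r+1)}(-a)^r\tag{3.4}$$
and
$$3\mu\vartheta_\mu+3a\vartheta_a-2\vartheta=\vartheta\vartheta_a^3-\frac{\mu^2}4\Big(\vartheta_{aaa}-\frac{3\vartheta_{aa}^2}{2\vartheta_a}\Big),\tag{3.5}$$
where letter subscripts $a,\mu$ denote derivatives. The coefficient of $\mu^j$ in (3.5) expresses $3(j-1)\vartheta_j$ through earlier terms, so this is an explicit recursion. For example, $\vartheta_2=\vartheta_1\vartheta_1'+a\vartheta_1'^2$.

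Put $\theta(\lambda)=\epsilon^{-2}\vartheta(\epsilon^2\lambda,\epsilon^3)$. Define $v_j$ and $q_j$ by the formal expansions in $\epsilon$
$$\sqrt{\theta'(\lambda)}\,R(\theta(\lambda))=\sum_{j\ge0}\epsilon^j\hat v_j(\lambda),\qquad q_j(t)=\frac12\sum_{i=0}^jv_i(t)v_{j-i}(-t).$$

**Theorem 3.5.** *For every $J$, uniformly in $t$ and $\mu\le1$,*
$$\Big|q(t)-\sum_{j<J}\mu^{j/3}q_j(t)\Big|\le C_J\,\mu^{J/3}e^{-|t|}.$$
*Consequently $\Psi_\mu((4\mu)^{1/3}z)$ has a complete expansion in powers of $\mu^{1/3}$, uniformly in $z$. It begins*
$$\Psi_\mu((4\mu)^{1/3}z)=\Lambda(z)-\kappa\mu\,z\Lambda'(z)-\frac{(\mu/2)^{4/3}}{24}\Lambda''(z)+O(\mu^{5/3}),\tag{3.6}$$
*where $\kappa=-\zeta(-1/2)/(3\sqrt{2\pi})\approx0.0276$.*

Equation (3.5) is of Schwarzian Korteweg–de Vries type. Korteweg–de Vries equations are known to govern Airy kernel determinants [Cafasso, Claeys and Ruzza (2021)], but our derivation does not use that theory.

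**Theorem 3.6.** *As $\mu\to\infty$, uniformly in $x$,*
$$\Psi_\mu(x)-\Phi(x)=\frac{e^{-\mu^2/4}}{\pi\mu^2}\Big\{e^{-(x-\mu/2)^2}-e^{-(x+\mu/2)^2}+O(\mu^{-1})\Big\}.$$

### 3.4. A second boundary phenomenon

When $\gamma>1/3$, the scale $s(4\mu)^{1/3}$ equals the classical scale $\{4fF(1-F)/(ng)\}^{1/3}$ at $x_0$ up to a factor $1+O(\varpi(\delta))$. Since $\mu\asymp n^{(1-3\gamma)/2}$, Theorems 3.1 and 3.5 give the following at once.

**Corollary 3.7.** *Assume (A), with $f,g$ Lipschitz and $\delta=cn^{-\gamma}$, $1/3<\gamma\le1$. Let $d_n$ be the Kolmogorov distance between $\Lambda$ and the law of $(\hat F(t_l)-F(t_l))/\{s(4\mu)^{1/3}\}$.*

1. *If $\gamma\ge5/9$, then $d_n=O(n^{-1/3})$.*
2. *If $\gamma<5/9$, then $d_n\sim\kappa\mu\sup_z z\Lambda'(z)\asymp n^{-(3\gamma-1)/2}$.*
3. *If $\Lambda$ is replaced by the expansion with remainder $O(\mu^{J/3})$, the error is $O(n^{-1/3})$ whenever $\gamma\ge1/3+2/(3J)$.*

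In particular, multiplying the classical scale by $1+\kappa\mu$ moves the threshold from $5/9$ to $1/2$. Using all three terms of (3.6) gives error $O(n^{-1/3})$ for $\gamma\ge7/15$. For every $\gamma>1/3$, finitely many terms suffice.

On the Gaussian side, suppose $\mu\to\infty$, so that $N^{-1/2}\asymp(n\mu)^{-1/3}$. For Lipschitz densities, Theorems 3.1 and 3.6 show that the normal approximation has error $O(N^{-1/2})$ exactly when
$$\mu^2\ge\tfrac43\log n-\tfrac{10}3\log\log n-O(1).$$

## 4. Adaptive inference for $F$ at a point

In our parametrization, the adaptive interval of TBK is
$$\mathcal I_n=\big[\hat F(t_l)\pm\hat s\,\Psi_{\hat\mu}^{-1}(1-\alpha/2)\big],$$
where $\hat s$ and $\hat\mu$ estimate $s$ and $\mu$. Its critical value can now be computed from (3.1) and (3.2), and its coverage error is controlled uniformly over grids.

**Corollary 4.1.** *Assume (A). If $P(|\log(\hat s/s)|+|\log(\hat\mu/\mu)|>r)\le r$, then*
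$$\big|P(F(t_l)\in\mathcal I_n)-(1-\alpha)\big|\le C\{\varpi(N^{-1/2})+r\},$$
*with $C$ independent of $n,\delta,r$ and $\alpha$.*

## 5. Concluding discussion

The boundary distribution is more accurate than Chernoff's, by a power of $n$, over the whole range $1/3<\gamma<5/9$, although the two agree in the limit. The constant $\kappa$ is small, which is consistent with the rapid convergence seen in the simulations of TBK.

Our results concern one point of a regular grid. The optimality in Theorem 3.1(b) is a worst-case statement, whereas the threshold $5/9$ holds for every pair $F,G$ covered by Corollary 3.7. We do not claim that the series in Theorem 3.5 converges. In Corollary 4.1, the error from estimating $f$ may dominate the approximation error.

## Appendix: Proofs

Throughout, $\epsilon=\min(1,\mu^{1/3})$ and
$$u(b,z)=P\Big(z+\sum_{i=0}^j(\xi_i+b+\mu i)>0\text{ for all }j\ge0\Big).$$

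### A.1. A comparison inequality

For a sequence $\eta=(\eta_k)_{k\in\mathbb Z}$, put
$$M=\sup_{i\le0}\sum_{i\le k<0}\eta_k,\qquad \mathcal D(\eta)=M+\inf_{j\ge0}\sum_{0\le k\le j}\eta_k.$$
With $\eta_k^\circ=\xi_k+\mu k-x$, we have $1-\Psi_\mu(x)=P(\mathcal D(\eta^\circ)>0)$.

Fix $x\ge0$ and let $T_k=1+(x+\mu|k|)/\epsilon$. Suppose $\eta$ is adapted to a filtration in the order $-1,-2,\ldots$, followed by $0,1,\ldots$. Write $P_k,E_k,\mathrm{Var}_k$ for conditioning on the past of $\eta_k$.

**Proposition A.1.** *For every $C_0$ there are $\iota>0$ and $C$ with the following property, for all $\mu,\varrho>0$ and $x\ge0$. Put $r_k=\min(\iota,\varrho T_k)$, and suppose that, for all $k$ and $w$,*
$$|E_k\eta_k-(\mu k-x)|\le\epsilon T_kr_k,\qquad|\mathrm{Var}_k\eta_k-1|\le r_k,\tag{A.1}$$
$$|P_k(\eta_k-E_k\eta_k\le w)-\Phi(w)|\le C_0\min(1,\varrho T_k/\epsilon)\,e^{-4|w|}.\tag{A.2}$$
*Then $P(\mathcal D(\eta)>0)$ and $P(\mathcal D(\eta)\ge0)$ are both within $C\varrho$ of $1-\Psi_\mu(x)$.*

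*Proof.* It suffices to treat the strict inequality. For the other, halve $\iota$, add a small constant to $\eta_0$, and let this constant decrease to zero.

Let $I_k$ be the set of integers in the convex hull of $\{0,k,x/\mu\}$, and put
$$Q_k=\epsilon\sum_{j\in I_k}|\mu j-x|,\qquad\tau_k=\epsilon^2|I_k|.$$
Summing the arithmetic progression gives $\tau_kT_k\le C(1+Q_k)$. Also $\tau_k\le T_k$, and $T_j\le2T_k$ for $j\in I_k$. We have $\tau_k\ge1$ if $\mu\ge1$, and $T_k\le1+2\tau_k$ if $\mu<1$. In particular, $Q_k\ge cT_k-C\ge c\epsilon^2|k|-C$.

The symbol $\lesssim$ will mean inequality up to a factor
$$CT_k^C\exp(C\tau_k+C\iota\tau_kT_k),$$
with $C$ depending only on $C_0$. For small $\iota$, this factor is at most $C'e^{Q_k/2}$. When $\mu<1$, it absorbs $e^{CT_k}$.

*Step 1: Replacement.* We replace the right half of $\eta$, and then the left half, by an independent copy of that half of $\eta^\circ$.

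In the first replacement, $\{\mathcal D>0\}$ is the event that the walk started at $M$, with steps $\eta_0,\eta_1,\ldots$, is positive after every step. In the second, $\{\mathcal D\le0\}$ is almost surely the event that the walk started at $-\inf_j\sum_{0\le k\le j}\eta_k^\circ$, with steps $-\eta_{-1},-\eta_{-2},\ldots$, is always positive, including at its start.

In either case, let $Z_k$ be the position before the step indexed by $k$, and let $\mathcal A_k$ be the event of survival until then. Write the step as $b_k+\chi_k$, where $b_k=\mu k-x$ on the right and $b_k=x-\mu k$ on the left. Put $u_k(z)=u(b_k+\mu,z)1\{z>0\}$, which is a distribution function.

Since $u(b,z)\to1$ as $b\to\infty$, uniformly in $z\ge0$, the change in probability telescopes to $\sum_kE[e_k;\mathcal A_k]$, where
$$e_k=-\int\Delta_k(z-Z_k-b_k)\,u_k(dz),\qquad\Delta_k(w)=P_k(\chi_k\le w)-\Phi(w).$$
The hypotheses give
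$$|\Delta_k(w)|\lesssim\frac\varrho\epsilon e^{-4|w|},\qquad\Big|\int\Delta_k\Big|\lesssim\varrho\epsilon,\qquad\Big|\int w\Delta_k\Big|\lesssim\varrho.\tag{A.3}$$
They also give $E_ke^{t\chi_k}\le\exp(Ct^2+\iota|t|\epsilon T_k)$ for $|t|\le3$.

*Step 2: Weights.* Let $d(b)=\sum_{i\ge0}(b+\mu i)_-$ and $d_k=d(b_k+\mu)$. Then
$$u_k(z)\lesssim e^{\epsilon(z-d_k)},\qquad1-u_k(z)\lesssim e^{-\epsilon(z-d_k)}.\tag{A.4}$$
The first bound is Markov's inequality, applied after the last step with negative drift. The next $i$ steps accumulate drift at least $\epsilon i/2-C/\epsilon$. The second bound therefore follows from the maximal inequality for $\exp(-\epsilon\sum_{j<i}\xi_j-\epsilon^2i/2)$.

Put $w_k(z)=e^{-\epsilon|z-d_k|}$ and $\omega_k=w_k(Z_k+b_k)1_{\mathcal A_k}$. We claim that
$$E\omega_k\lesssim e^{-Q_k}.\tag{A.5}$$
For $k<0$ we have $E_ke^{2\epsilon\eta_k}\le\exp(C\epsilon^2-\epsilon^4|k|)$. The maximal inequality gives $P(\epsilon M>r)\le Ce^{-2r}$, and hence $Ee^{\epsilon M}\le C$.

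Let $\ell$ be the number of $j\ge0$ with $\mu j<x$. On the right,
$$Z_k+b_k-d_k=M-d(-x)+\sum_{0\le j\le k}(b_j)_++\sum_{0\le j<k}\chi_j.$$
Call this quantity $V_k$. For $k<\ell$, use $-|V_k|\le V_k$. For $k\ge\ell$, use $-|V_k|\le2Z_\ell-V_k$ on $\mathcal A_k$. In both cases, $\log\omega_k$ is at most $\epsilon M-Q_k$ plus $\epsilon$ times a sum of distinct $\chi_j$, $j\in I_k$, with deterministic signs. This proves (A.5) on the right.

On the left, $d_k=0$, and on $\mathcal A_k$ the starting point is at least $d(-x)-\sum_{0\le j<\ell}\xi_j$. The same exponential moment bound proves (A.5) there.

By (A.4), a unit interval at $z$ has $u_k$-mass $\lesssim w_k(z)$. If $\mu\ge1$, it follows that $|e_k|1_{\mathcal A_k}\lesssim\varrho\omega_k$, and summation finishes the proof. From now on, $\mu<1$.

*Step 3: Regularity.* We show that
$$u_k(1)\lesssim\epsilon w_k(0),\qquad|u_k^{(j)}(z)|\lesssim(\epsilon^j+\epsilon z^{-j})w_k(z)\quad(z\ge1,\ j=1,2,3).\tag{A.6}$$

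Consider Brownian motion with drift $b_k+\mu/2+\mu t$ at time $t$. Let $U(t,z)$ be the probability that, started from $z$ at time $t$, it is positive at all later integer times. For $z>0$, we have $U(0,z)=u_k(z)$, and $U$ solves the backward equation by the strong Markov property. For $0\le t\le4\epsilon^{-2}$, the drift is $O(\epsilon T_k)$ and $U(t,\cdot)$ satisfies (A.4).

First we prove that $U(t,0)\lesssim\epsilon w_k(0)$ for $t\le t_1=2\epsilon^{-2}$. Apply (A.4) at time $i=\lceil t+\epsilon^{-2}\rceil$, and absorb the factor $e^{\epsilon z}$ by exponential tilting. It remains to bound the probability $p$ of positivity at the integers in $(t,i]$, under a constant drift $\beta=C\epsilon T_k\ge\epsilon$.

Positivity at all times after $i$ has probability at least $c$. By Harris's inequality, $cp$ is therefore at most the probability $p_\infty$ of positivity at all integer times. The undershoot at the first failure is stochastically at most $|\xi_0|$. Optional stopping of the exponential martingale gives $1\le(1-p_\infty)Ee^{2\beta|\xi_0|}$. Thus $p\le C\beta$, as required.

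Now let $U_0$ solve the backward equation on $[0,t_1]\times(0,\infty)$, with terminal value $U$ and boundary value zero. Stopping at the first hit of zero shows that $0\le U-U_0\lesssim\epsilon w_k(0)$.

We use the standard interior and Dirichlet boundary estimates for parabolic equations [Ladyzhenskaya, Solonnikov and Ural'tseva (1968), Chapter IV]. On a cylinder of radius $r\le1/(\epsilon T_k)$, they bound the $j$th spatial derivative of a solution at the center by $Cr^{-j}$ times its supremum. For $z\le1/\epsilon$, apply them to $U_0$ with radius $1/(2\epsilon T_k)$, and to $U-U_0$ with radius $z/(2T_k)$. For $z>1/\epsilon$, apply them to $U$ or $1-U$ with radius $1/(2\epsilon T_k)$. This proves (A.6).

*Step 4: The error in one step.* Put $\bar z=Z_k+b_k$. By (A.6), a unit interval at $z$ now has $u_k$-mass $\lesssim\epsilon w_k(z)$. If $\bar z\le2$, then (A.3) gives $|e_k|\lesssim\varrho w_k(\bar z)e^{-|\bar z|}$.

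If $\bar z>2$, expand $u_k'(\bar z+w)$ to first order on $|w|\le\bar z/2$. By (A.3) and (A.6),
$$|e_k|\lesssim\varrho w_k(\bar z)\{\epsilon^2+\epsilon\bar z^{-2}+\bar z^{-3}+e^{-\bar z}\}.$$
Since $\epsilon\bar z^{-2}\le\epsilon^2+\bar z^{-4}$ and $|b_k|\le T_k$, both cases yield
$$|e_k|1_{\mathcal A_k}\lesssim\varrho\,\omega_k\{\epsilon^2+(1+Z_k)^{-3}\}.\tag{A.7}$$

*Step 5: Summation.* Divide the steps into blocks of length $\lceil\epsilon^{-2}\rceil$. For a block $\mathcal J$ starting at $k$, put $\Gamma=\sum_{j\in\mathcal J}(1+Z_j)^{-3}1_{\mathcal A_j}$. We claim that $E_k\Gamma^2\le CT_k^6$.

If $\epsilon T_k>1$, this follows from $\Gamma\le2\epsilon^{-2}$. Otherwise the steps have means $O(\epsilon T_k)$, variances at least $1/2$, and uniform exponential tails. For $\varphi(z)=z_+/(1+z_+)$ and $z$ above a constant $z_*$,
$$E_j\varphi(z+b_j+\chi_j)-\varphi(z)\le\frac{C\epsilon T_k}{(1+z)^2}-\frac c{(1+z)^3}\le C(\epsilon T_k)^3-\frac{c}{2(1+z)^3}.$$
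Apply this to $Z_j+z_*$ until the walk is killed. Since $0\le\varphi\le1$, the conditional mean of the remaining part of $\Gamma$ is always at most $CT_k^3$. Expanding the square proves the claim.

Within the block, $\omega_j$ is at most $\omega_k\exp(CT_k+\epsilon M^*)$, where $M^*$ is the largest absolute centered partial sum of its steps. Doob's inequality gives $E_ke^{2\epsilon M^*}\le C$. By Cauchy–Schwarz, (A.5) and (A.7), the block contributes at most $C\varrho e^{-Q_k/2}$. These bounds sum to at most $C\varrho$. ∎

### A.2. Proofs of Theorem 3.1 and Corollary 4.1

*Proof of Theorem 3.1(a).* We may take $n$ large. Reversing time and replacing $Y_i$ by $1-Y_i$ reduces the proof to $x\ge0$. Put $m=np_l$, $y=F(t_l)+sx$, and
$$\eta_k=\frac1{ms}\sum_i(Y_i-y)1\{X_i=t_{l+k}\}.$$
The lower level sets of an isotonic regression minimize the cumulative sums of $\eta$. Hence
$$\{\mathcal D(\eta)>0\}\subset\{\hat F(t_l)>y\}\subset\{\hat F(t_l)\ge y\}\subset\{\mathcal D(\eta)\ge0\}.$$
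We also have $m/\epsilon^2\asymp N$ and $|k|\delta+sx\le CT_kN^{-1/2}$.

Let $L=\log^2n$ and $k_*=\lfloor\epsilon L/\mu\rfloor$, and call $|k|\le k_*$ the window. It suffices to consider $x\le\epsilon L/8$. Indeed, Step 2 above gives $1-\Psi_\mu(x)\le Ce^{-Q_0/2}$, which is $O(e^{-cL})$ at the endpoint, and monotonicity handles larger $x$.

Reveal the cells in the window in the order used in Section A.1. Set $\eta_k^*=\eta_k$ as long as the number of subjects revealed earlier is within $nN^{-1/2}$ of its mean. At all other indices, use an independent $\eta_k^\circ$.

If $k_*=0$, no stopping occurs. If $k_*\ge1$, the window has mass $O(LN^{-1/2})$ and $N\le C(nL)^{2/3}$. Hoeffding's inequality then bounds the probability of stopping by $Cne^{-2n/N}$.

Before stopping, the conditional expected count in cell $k$ is $np_{l+k}\{1+O(N^{-1/2})\}$. Computing the first two moments gives (A.1) with relative errors $O(\varpi(T_kN^{-1/2}))$. These tend to zero uniformly in the window and are at most $CT_k\varpi(N^{-1/2})$. Thus (A.1) holds with $\varrho=C\varpi(N^{-1/2})$.

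Conditionally, $\eta_k$ is a sum of independent terms bounded by $Cm^{-1/2}$. Put $\beta=m^{-1/2}+|\mathrm{Var}_k\eta_k-1|$, so that $\beta\le C\min(1,\varrho T_k/\epsilon)$. Tilt the centered sum exponentially with parameter $\pm4$. The normalizing constant is $e^8+O(\beta)$, and the Berry–Esseen theorem puts the tilted law within $O(\beta)$ of $N(\pm4,1)$. Undoing the tilt gives (A.2), because $e^{-4z}1\{z>w\}$ has total variation $2e^{-4w}$. Proposition A.1 therefore applies to $\eta^*$.

It remains to check that both $\mathcal D(\eta)$ and $\mathcal D(\eta^*)$ are determined in the window. For this it suffices that, for all $j>k_*$, the sum over $1\le k\le j$ is positive and the sum over $-j\le k<0$ is negative.

For $\eta^*$, exponential moments bound each failure probability by
$$\exp(-\epsilon\mu j^2/4+C\epsilon^2j)\le e^{-\epsilon^2jL/8}.$$
Since $\epsilon^2j\ge1$, these sum to $O(ne^{-L/8})$.

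For $\eta$, consider cells $1,\ldots,j$. Their expected total count is at least $cm/\epsilon^2$. By (A) and the monotonicity of $F$, the weighted average of $F-y$ over them is at least $cs\epsilon L$. Bernstein's inequality bounds the failure probability by $e^{-cL^2}$. The left side is treated in the same way, and there are $O(n)$ cells.

All exceptional probabilities are $o(N^{-1/2})$, which proves (a). ∎

*Proof of Theorem 3.1(b).* Take $x=0$. Poissonize the sample in the window, and split the central cell into two halves by fair coins. By symmetry, the windowed statistic is $\mathcal D=W_1-W_2$, where $W_1,W_2$ are i.i.d. with values in $m^{-1/2}\mathbb Z$. Here $W_1$ is the left half of $\eta_0$ plus the windowed $M$.

Let $\mathcal B_i$ be the event that $|W_i|\le C/\epsilon$, that the corresponding half cell is nonempty, and that the count on that side is within $C\sqrt n$ of its mean. The maximal inequality in Step 2 and $m\ge c$ give $P(\mathcal B_i)\ge c$ for large $C$. On $\mathcal B_i$, the variable $W_i$ takes $O(\sqrt N)$ values. By Cauchy–Schwarz,
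$$P(W_1=W_2,\mathcal B_1,\mathcal B_2)=\sum_wP(W_1=w,\mathcal B_1)^2\ge cN^{-1/2}.$$

If the window has mass $p$ and contains $j$ subjects, the density of the original sample there, relative to the Poisson sample, is
$$P(\mathrm{Poi}(n(1-p))=n-j)\big/P(\mathrm{Poi}(n)=n).$$
By Stirling's formula, this is bounded below on $\mathcal B_1\cap\mathcal B_2$. When the central cell is nonempty, $\mathcal D$ is strictly decreasing in $y$, so $\mathcal D=0$ forces $\hat F(t_l)=1/2$. The localization in part (a) completes the proof. ∎

*Proof of Corollary 4.1.* We may take $r$ small. Apply Proposition A.1 to $\eta_k=\xi_k+\mu'k-\rho x$, where $|\log(\mu'/\mu)|+|\log\rho|\le r$. Together with symmetry, it gives $\sup_x|\Psi_{\mu'}(\rho x)-\Psi_\mu(x)|\le Cr$.

Hence, outside an event of probability $r$, the pivot $\Psi_{\hat\mu}((\hat F(t_l)-F(t_l))/\hat s)$ is within $Cr$ of the pivot with the true parameters. The latter is uniform up to the error in Theorem 3.1. ∎

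### A.3. Proof of Theorem 3.3

We factor the law at the minimizer, as in Chernoff (1964). The number $\Psi_\mu(x)$ is the probability that the cumulative sums of $\eta^\circ$ are minimized at an index $j\ge0$. By translation, $\Psi_\mu(x-\mu)$ is the corresponding probability for $j\ge1$. Independence of the two sides gives
$$\Psi_\mu(x)-\Psi_\mu(x-\mu)=u(x,0)\,u(\mu-x,0).$$
Define
$$v(t,y)=e^{ty-t^3/6}\,u\big(\sqrt h\,t+\mu/2,\;y/\sqrt h\big),\qquad v(t)=v(t,0).$$
Then $q(t)=h^{-1}v(t)v(-t)$. Conditioning on the first step and completing the square gives $v(t,\cdot)=Kv(t+h,\cdot)$.

We have $v(t)\le e^{-t^3/6}$. For $t<0$, iterating until the time argument lies in $[-h,0)$ gives $v(t)\le C_he^{h^2|t|/24}$. Thus $\hat v$ exists in the stated half-plane.

We use the following result of Groeneboom (1989), in the form given by Groeneboom, Lalley and Temme (2015, Theorem 2.1(ii)), after rescaling and shifting the contour. For $y\ge0$,
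$$e^{ty-t^3/6}P\big(y+W(r)+tr+r^2/2>0\ \ \forall r>0\big)=\frac1{2\pi i}\int e^{-\lambda t}R(\lambda)B_\lambda(y)\,d\lambda.$$
Call the right side $v_B(t,y)$, and use it as the definition for $y<0$ as well.

On bounded vertical strips in $\operatorname{Re}\lambda\ge0$, the function $R$ and its derivatives are $O(e^{-c|\lambda|^{3/2}})$, and $A'/A=O(1+|\lambda|)$. By Gronwall's inequality, any solution of $H''=2(y+\lambda)H$ satisfies
$$|H(y)|+|H'(y)|\le C(|H(0)|+|H'(0)|)(1+|\lambda|+|y|)\,e^{C|y|(1+|\lambda|+|y|)^{1/2}}.\tag{A.8}$$
Gaussian integrals of such solutions therefore cost at most a factor $Ce^{C|\lambda|}$. This justifies the interchanges below.

The kernel $K(y,w)$, taken on the whole line, is that of $\exp\{h(\frac12\partial_y^2-y)\}$. Consequently
$$\int_{\mathbb R}K(y,w)H(w)\,dw=e^{\lambda h}H(y).\tag{A.9}$$
In particular, $(I-e^{-\lambda h}K)B_\lambda=-\phi_\lambda$, so that
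$$(v-v_B)(t,\cdot)=K(v-v_B)(t+h,\cdot)+\frac1{2\pi i}\int e^{-\lambda t}R(\lambda)\phi_\lambda\,d\lambda.$$

Iterate this identity. The remainder after $j$ steps is $e^{ty-t^3/6}$ times the expectation, on survival, of a difference of two survival probabilities. Both tend to one, so the remainder vanishes. The resulting series converges geometrically when $\operatorname{Re}\lambda>h^2/24$. Since $v_B(t,0)=0$, this proves (3.2).

For (3.3), note that $p(t)=e^{t^3/6}v(t)$ is the distribution function of
$$\max_{j\ge1}\frac{-W(jh)-(jh)^2/2}{jh}.$$
Decompose its density according to the maximizing index $j$. The walk with parameter $t$ stays positive before step $j$, returns to zero at that step, and then survives. The change of variable contributes a factor $jh$. We obtain
$$v'(t)+\tfrac12t^2v(t)=\sum_{j\ge1}jh\,K^j(0,0)\,v(t+jh).$$

In the cyclic integral for $\operatorname{tr}K^j$, single out the smallest coordinate $b$. Translating all coordinates by $b$ multiplies the integrand by $e^{-jhb}$. Hence
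$$\operatorname{tr}K^j=jK^j(0,0)\int_0^\infty e^{-jhb}\,db=K^j(0,0)/h.$$
Taking transforms and using $\log D=-\sum_je^{-j\lambda h}\operatorname{tr}K^j/j$ gives (3.3).

By Plancherel's theorem, $\hat v$ and $\hat v'$ are square integrable on vertical lines. The Wronskian of two such solutions is constant and integrable, hence zero. ∎

### A.4. The boundary layer

To expand (3.2), we first solve the half-line equation formally in the variables $z=y/\epsilon$ and $a=\epsilon^2\lambda$. All series in this subsection are formal power series in $(a,\mu)$. Put
$$\mathcal H=-\tfrac12\partial_z^2+\mu z+a,\qquad\mathcal P=e^{-\mathcal H}.$$
In these variables, $e^{-\lambda h}K\psi=\mathcal P(1_+\psi)$, where $1_+$ is the indicator of $[0,\infty)$. Let $\mathcal E$ be the space of smooth functions on $[0,\infty)$ which, with all their derivatives, decay exponentially.

**Lemma A.2.** *There is a series $\psi=\psi^o+\psi^b$ satisfying $\psi=\mathcal P(1_+\psi)$ on $[0,\infty)$, with the following properties.*

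1. *The coefficients of $\psi^o$ are polynomials in $z$, those of $\psi^b$ lie in $\mathcal E$, and $\mathcal H\psi^o=0$.*
2. *At $z_0=(\vartheta-a)/\mu$, where $\vartheta$ is given by (3.4) and (3.5), $\psi^o$ has value $0$ and slope $1$.*
3. *$\psi(0)=\sqrt{\Pi(\mu)\vartheta_a}$ for a series $\Pi$ with $\Pi(0)=1/2$.*

*Proof.* *Existence and uniqueness.* Let $K_0$ be the transition operator of the standard Gaussian walk killed on leaving $(0,\infty)$. For $\phi\in\mathcal E$, the equation $(I-K_0)\chi=\phi$ has a unique bounded solution, and this solution is a constant plus an element of $\mathcal E$.

To see this, let $U$ be the renewal measure of the ladder heights. Decomposing the walk at its running minimum gives, for $z>0$,
$$\sum_{j\ge0}K_0^j\phi(z)=\int_{[0,z)}\int_{[0,\infty)}\phi(z-r+r')\,U(dr')\,U(dr).$$
The ladder heights have a density and exponential moments. The key renewal theorem therefore holds with an exponential rate [Asmussen (2003), Section VII.2], and the sum converges exponentially to a constant as $z\to\infty$. The equation itself gives the bounds on derivatives. Uniqueness holds because the walk is killed almost surely.

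Let $\psi_1,\psi_2$ solve $\mathcal H\psi_i=0$, with value and slope $(0,1)$ and $(1,0)$ at zero. Their coefficients are polynomials, and $\psi_i-\mathcal P(1_+\psi_i)$ has coefficients in $\mathcal E$. Seek $\psi=\psi_1+r\psi_2+\psi^b$ with $r$ a scalar series. At each order, the equation is
$$(I-K_0)(r_{ij}+\psi^b_{ij})=\text{a known element of }\mathcal E,$$
which we have just solved. The series $\psi_1+r\psi_2$ has a unique formal zero $z_0$. Multiply $\psi$ by a scalar series to make the slope there equal to one. For the rest of the proof, define $\vartheta=a+\mu z_0$. We must verify (3.4), (3.5) and property 3.

Every solution whose coefficients are polynomials plus elements of $\mathcal E$ is a scalar-series multiple of $\psi$. Indeed, a coefficient of lowest degree is fixed by $K_0$. Its polynomial part is then invariant under Gaussian convolution, hence affine. Subtracting a multiple of $\psi$ makes this coefficient bounded, hence zero. Now use induction on the degree.

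*The initial term.* Chang and Peres (1997) proved that a walk from zero with $N(\beta,1)$ steps stays positive with probability
$$\sqrt2\,\beta\exp\{\beta\vartheta_1(\beta^2/2)\},\qquad0<\beta<2\sqrt\pi,\tag{A.10}$$
where $\vartheta_1$ is the function (3.4). See also Janssen and van Leeuwaarden (2007, Theorem 1).

At $\mu=0$ and $a=\beta^2/2$, we have $\psi^o(z)=\sinh(\beta(z-z_0))/\beta$. Truncate $z_0$ and $\psi^b$ at a high order. The function $2\beta e^{-\beta(z-z_0)}\psi(z)$ is then bounded and tends to one at infinity. It satisfies the survival equation for this walk with residual $O(\beta^Je^{-cz})$, where $J$ is as large as we wish.

The expected sum of $e^{-cz}$ along the killed walk is at most $\sum_je^{-j\beta^2/2}=O(\beta^{-2})$. Thus (A.10) equals $2\beta e^{\beta z_0}\psi(0)$ as a formal series in $\beta$. Divide by $\beta$, take logarithms, and separate even and odd powers. At $\mu=0$, this gives $z_0=\vartheta_1$ and $\psi(0)=2^{-1/2}$.

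*Two symmetries.* A dot will denote $\mu\partial_a$. Direct calculation shows that
$$\mathcal X=\partial_z-\mu\partial_a,\qquad\mathcal Y=\partial_z^3+3\mu(\mu\partial_\mu-z\partial_z)$$
commute with $\mathcal H$. They therefore commute with $\mathcal P$ on series of tempered distributions, by uniqueness for the heat equation at each order.

Suppose a differential operator $\mathcal L$ commutes with $\mathcal P$, and $\mathcal L(1_+\psi)$ has no singular part at zero. Then $\mathcal L\psi$ solves the half-line equation, so it is a multiple of $\psi$.

Write $\nu=\psi(0)$, $\nu_1=\psi'(0)$ and $\rho=\dot\nu/\nu$. With $\delta$ denoting the Dirac mass here, the singular parts are as follows.

| Operator applied to $1_+\psi$ | Singular part |
|---|---|
| $\mathcal X$ | $\nu\delta$ |
| $2\mathcal H$ | $-\nu\delta'-\nu_1\delta$ |
| $\mathcal X^2+2\mathcal H$ | $-2\dot\nu\delta$ |
| $\mathcal Y+2\mathcal X\mathcal H$ | $\dot\nu\delta'+(\dot\nu_1+2a\nu)\delta$ |

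Put $\Omega=(\nu_1/\nu)^{\displaystyle\cdot}+2a$. Cancelling the singular parts shows that, for scalar series $\omega$ and $\tilde\omega$,
$$(\mathcal X^2+2\mathcal H+2\rho\mathcal X)\psi=\omega\psi,\tag{A.11}$$
$$(\mathcal Y+2\mathcal X\mathcal H+2\rho\mathcal H-\Omega\mathcal X)\psi=\tilde\omega\psi.\tag{A.12}$$

Let $\psi^c$ solve $\mathcal H\psi^c=0$ with value one and slope zero at $z_0$. Differentiating the conditions at $z_0$, and using $\dot z_0=\vartheta_a-1$, gives
$$\mathcal X\psi^o=\vartheta_a\psi^c,\qquad\mathcal X\psi^c=2\vartheta\vartheta_a\psi^o,\qquad(\mathcal Y\psi^o)(z_0)=2\vartheta-3\mu\vartheta_\mu.$$
The polynomial part of (A.11) now yields
$$2\rho=\mu\vartheta_{aa}/\vartheta_a,\qquad\omega=2\vartheta\vartheta_a^2.$$
The first identity says that $\nu^2/\vartheta_a$ does not depend on $a$, which proves property 3.

Evaluating (A.11) at $z=0$ gives $2(\nu_1/\nu)^{\displaystyle\cdot}=\dot\rho-\rho^2+2a-\omega$. Hence
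$$\Omega=3a-\vartheta\vartheta_a^2+\frac{\mu^2}4\Big(\frac{\vartheta_{aaa}}{\vartheta_a}-\frac{3\vartheta_{aa}^2}{2\vartheta_a^2}\Big).$$
Finally, the polynomial part of (A.12), evaluated at $z_0$, reads $2\vartheta-3\mu\vartheta_\mu=\Omega\vartheta_a$. This is (3.5). ∎

### A.5. Proof of Theorem 3.5

Substitute $a=\epsilon^2\lambda$ and $\mu=\epsilon^3$ in Lemma A.2, so that $\epsilon z_0=\theta(\lambda)-\lambda$. The formal solution $\epsilon R(\theta)\psi^o(y/\epsilon)$ of the Airy equation has Wronskian $A(\theta)R(\theta)=2^{2/3}$ with $A(\lambda+y)$. So does $R(\lambda)B_\lambda(y)$. Therefore
$$\epsilon R(\theta)\psi^o(y/\epsilon)=R(\lambda)B_\lambda(y)+\epsilon R(\theta)\psi^o(0)\frac{A(\lambda+y)}{A(\lambda)}.$$

Let $\alpha_J$ and $\ell_J(z)$ be the Taylor polynomials of degree $J$ in $\epsilon$ of $\epsilon R(\theta)\psi^o(0)$ and $\epsilon R(\theta)\psi^b(z)$. Their coefficients are finite sums of terms $\lambda^iR^{(j)}(\lambda)$, multiplied by elements of $\mathcal E$ in the second case. Define
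$$\Upsilon_\lambda(y)=\alpha_J\frac{A(\lambda+y)}{A(\lambda)}+\ell_J(y/\epsilon),\qquad\mathcal R_\lambda=(I-e^{-\lambda h}K)(R(\lambda)B_\lambda+\Upsilon_\lambda).$$
The function $\Upsilon_\lambda$ is bounded on $[0,\infty)$, so (3.2) gives
$$\hat v(\lambda)-\Upsilon_\lambda(0)=-\big[(I-e^{-\lambda h}K)^{-1}\mathcal R_\lambda\big](0).\tag{A.13}$$

By (A.9), the Airy terms contribute to $\mathcal R_\lambda$ only an integral over the negative half-line. For fixed $z=y/\epsilon$, the residual is smooth in $\epsilon$. Its Taylor coefficients through degree $J$ vanish by Lemma A.2.

On $\operatorname{Re}\lambda\in\{1,2\}$, its next derivative is bounded by $Ce^{C|\lambda|-c|\lambda|^{3/2}}$, uniformly in $z\ge0$ and $\epsilon\le1$. For the Airy terms, this follows from (A.8) and the bound $e^{-(z-w)^2/2}\le e^{-z^2/2-w^2/2}$ for $w<0$. For $\ell_J$, it follows from exponential decay. Thus $\|\mathcal R_\lambda\|_\infty\le C\epsilon^{J+1}e^{-|\lambda|}$.

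The resolvent in (A.13) has norm at most $C\epsilon^{-2}$ on these two lines. Since $J$ is arbitrary, we have proved
$$\hat v(\lambda)\sim\epsilon\sqrt{\Pi(\epsilon^3)\,\theta'(\lambda)}\;R(\theta(\lambda))\tag{A.14}$$
to every order, with remainders bounded by the corresponding power of $\epsilon$ times $Ce^{-|\lambda|}$.

Inverting on the two lines bounds each coefficient and each normalized remainder by $C\min(e^{-t},e^{-2t})$. Multiplying the expansions at $t$ and $-t$ gives an expansion of $q$, with remainders bounded by powers of $\epsilon$ times $Ce^{-|t|}$.

To identify $\Pi$, use $\int q=1$ and $\int v(t)v(-t)\,dt=(2\pi i)^{-1}\int\hat v^2\,d\lambda$. The series $\theta'R(\theta)^2-R(\lambda)^2$ is a total derivative whose primitive has rapidly decreasing coefficients. Since $(2\pi i)^{-1}\int R^2\,d\lambda=2$ by Groeneboom's formula, $\Pi\equiv1/2$. This proves the first assertion.

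The $q_j$ are Schwartz functions. Inserting their expansion in (3.1) and applying the midpoint Euler–Maclaurin formula gives the complete expansion of $\Psi_\mu$.

For the first terms, (3.4) gives
$$\theta(\lambda)=(1+\kappa\mu)\lambda+\theta(0)+O(\epsilon^5)$$
as a formal series. With $\sigma=1+\kappa\mu$, the inverse transform of $\sqrt\sigma\,R(\sigma\lambda+\theta(0))$ is $\sigma^{-1/2}e^{\theta(0)t/\sigma}v_0(t/\sigma)$. The exponential factors cancel in the product at $t$ and $-t$. Hence
$$q(t)=\sigma^{-1}q_0(t/\sigma)+O(\epsilon^5e^{-|t|}),$$
and
$$\Psi_\mu(\epsilon t)=\int_{-\infty}^{t/\sigma}q_0-\frac{h^2}{24}q_0'(t)+O(\epsilon^5).$$
Setting $t=4^{1/3}z$ gives (3.6). ∎

### A.6. Proof of Theorem 3.6

Put $y_k=\xi_k+\mu k$. The probability that $y_i\ge y_j$ for some $i\le0\le j$ with $j-i\ge2$ is $O(e^{-\mu^2})$.

In any block of an isotonic regression, the first observation is at least the last. Outside the event just described, the block containing zero therefore has at most two points. Adjacent violators are always pooled. Thus $S_\mu=(y_0+y_1)/2$ if $y_0>y_1$, $S_\mu=(y_{-1}+y_0)/2$ if $y_{-1}>y_0$, and $S_\mu=y_0$ otherwise. By symmetry,
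$$\Psi_\mu(x)-\Phi(x)=H(x)-H(-x)+O(e^{-\mu^2}),$$
where $H(x)=P((y_0+y_1)/2\le x<y_0)$.

The variables $\xi_0+\xi_1$ and $\Delta=\xi_0-\xi_1$ are independent $N(0,2)$. Therefore
$$H(x)=P(2x-\Delta<\xi_0+\xi_1\le2x-\mu)=\frac{e^{-(x-\mu/2)^2}}{2\sqrt\pi}E(\Delta-\mu)_++O\big(E(\Delta-\mu)_+^2\big).$$
Finally,
$$E(\Delta-\mu)_+=\frac{2e^{-\mu^2/4}}{\sqrt\pi\,\mu^2}\{1+O(\mu^{-2})\},\qquad E(\Delta-\mu)_+^2=O(\mu^{-3}e^{-\mu^2/4}).$$
The result follows. ∎
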